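\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Magnetic bound states on perturbed half-planes]{Magnetic bound states on perturbed half-planes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonnaillie-No\"el, Fournais, Kachmar and Raymond proved that the magnetic Neumann Laplacian has a bound state on almost flat corners and on slightly curved half-planes of positive total curvature, with an estimate of the binding energy. We obtain both results, with the same constants, from one test function whose energy is computed exactly.
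\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be open and let $\A=(-x_2,0)$. The Neumann Laplacian with unit magnetic field is the self-adjoint operator $\mathscr{L}_\Omega$ of the closed form
\[
Q_\Omega(\psi)=\int_\Omega|(-i\nabla+\A)\psi|^2\dd\x\,,
\]
whose domain is $H^1_\A(\Omega)=\{\psi\in L^2(\Omega):(-i\nabla+\A)\psi\in L^2(\Omega)^2\}$. Its spectrum starts at
\[
\lambda(\Omega)=\inf_{\psi\in H^1_\A(\Omega)\setminus\{0\}}\frac{Q_\Omega(\psi)}{\|\psi\|^2}\,.
\]
A rotation or a translation of $\Omega$ amounts to a change of gauge, so it does not affect the spectrum. For a half-plane, the spectrum is $[\Theta_0,+\infty)$, where $\Theta_0$ is the de Gennes constant recalled in Section~\ref{sec.2}. General references are \cite{FH10,Raymond}.

Two ways of bending the half-plane are studied in \cite{BFKR}. The first produces the sector of opening $\pi-\delta$,
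\[
\mathcal{C}_\delta=\{\x\in\R^2: x_2>0\,,\ x_2>-x_1\tan\delta\}\,,\qquad 0<\delta<\frac\pi2\,.
\]
For the second, fix a continuous function $\kappa:\R\to\R$ with compact support. Let $\gamma_\delta:\R\to\R^2$ be a simple $\mathscr{C}^2$ curve of unit speed such that $\gamma_\delta''=\delta\kappa\,\mathbf{n}_\delta$, where $\mathbf{n}_\delta$ is $\gamma_\delta'$ rotated by $\pi/2$. The domain $\Gamma_\delta^+$ is the side of this curve into which $\mathbf{n}_\delta$ points.

For these domains there is no essential spectrum below $\Theta_0$. This is well known, and Appendix~\ref{sec.app} contains a proof. Our aim is to give a short proof of the two main theorems of \cite{BFKR}. They involve the constant $C_1>0$ defined in \eqref{eq.C1}, and they are stated there with the remainder $o(\delta^2)$.

\begin{theorem}[Almost flat corner]\label{thm.corner}
As $\delta\to0^+$,
\[
\lambda(\mathcal{C}_\delta)\leq\Theta_0-\frac{C_1^2}{4}\delta^2+\mathcal{O}(\delta^3)\,.
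\]
Hence, for small $\delta>0$, $\lambda(\mathcal{C}_\delta)$ is a discrete eigenvalue lying below $\Theta_0$.
\end{theorem}

Before \cite{BFKR}, a bound state was known to exist for openings up to about $0.595\pi$, see \cite{BN,ELP}. Kachmar and Sundqvist \cite{KS} have since proved that it exists for every opening in $(0,\pi)$, a result that we do not recover. They give no estimate of the gap $\Theta_0-\lambda$, see \cite[Remark~2.3]{KS}.

\begin{theorem}[Slightly curved half-plane]\label{thm.curved}
Suppose that $\int_\R\kappa>0$. As $\delta\to0^+$,
\[
\lambda(\Gamma_\delta^+)\leq\Theta_0-\frac{C_1^2}{4}\Big(\int_\R\kappa\Big)^2\delta^2+\mathcal{O}(\delta^3)\,.
\]
Hence, for small $\delta>0$, $\lambda(\Gamma_\delta^+)$ is a discrete eigenvalue lying below $\Theta_0$.
\end{theorem}

The two theorems have separate proofs in \cite{BFKR}, where a formal link between them is pointed out. Here both are special cases of one estimate for the region above a Lipschitz graph,
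\[
\Omega_h=\{\x\in\R^2:x_2>h(x_1)\}\,.
\]

\begin{theorem}[Almost flat graph]\label{thm.graph}
Let $R>0$. Let $h:\R\to\R$ be Lipschitz, with constant slope $p_-$ on $(-\infty,-R)$ and constant slope $p_+$ on $(R,+\infty)$. If
\[
a:=\|h'\|_\infty\leq\frac12\qquad\text{and}\qquad\beta:=p_+-p_->0\,,
\]
then, with a constant $K$ depending only on $R$,
\[
\lambda(\Omega_h)\leq\Theta_0-\frac{C_1^2}{4}\beta^2+Ka^3\,.
\]
\end{theorem}

The earlier proofs for the corner build a function on half of the sector and reflect it. In \cite{BFKR}, the phase is then repaired in a sector of angle $\delta^{1/2}$, the function is truncated at distance $\delta^{-1/2}$ from the boundary, and the energy is expanded in polar coordinates. In \cite{KS}, the phase is matched on the bisector, the decay rate is sent to zero, and the sign of the limit is checked with numerical bounds. Reflection is not available for $\Gamma_\delta^+$, which is treated in \cite{BFKR} with tubular coordinates. Our test function is given by one formula on the whole domain, and we need no reflection, matching, truncation, curvilinear coordinates or numerical bounds.

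\subsection*{Organization of the article}
Section~\ref{sec.2} recalls the de Gennes operator. Theorem~\ref{thm.graph} is proved in Section~\ref{sec.3}, and Theorems~\ref{thm.corner} and~\ref{thm.curved} are deduced from it in Section~\ref{sec.4}.

Several ingredients are borrowed. Interpolating the phase between the two sides of a corner is an idea of Correggi and Giacomelli \cite{CG}, also used in \cite{BFKR}. A phase correction quadratic in the transverse variable occurs in these papers and in \cite{KS}, where the transverse cutoff is already dispensed with. The amplitude \eqref{eq.g} is that of \cite[Section~3.5]{BFKR}, in the spirit of weak coupling theory \cite{Simon}. What we add is the use of these ingredients after the usual shear that flattens a graph, which leads to the exact identity of Proposition~\ref{prop.energy}.

\section{The de Gennes operator and its moments}\label{sec.2}

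We use the following classical facts \cite[Section~3.2]{FH10}. The lowest Neumann eigenvalue of $-\partial_t^2+(t-\xi)^2$ on $\R_+$ has a unique minimum point $\xi=\xi_0$. The minimal value is $\Theta_0\in(0,1)$, and $\xi_0^2=\Theta_0$. The corresponding positive eigenfunction $f$, normalized in $L^2(\R_+)$, is in the Schwartz class, and $f(0)>0$. Throughout the article we write $z=t-\xi_0$, so that
\[
f''=(z^2-\Theta_0)f\,,\qquad f'(0)=0\,.
\]
Set
\begin{equation}\label{eq.C1}
C_1=\frac{f(0)^2}{3}\,,\qquad M_k=\int_0^{+\infty}z^kf^2\dd t\,.
\end{equation}
We need the identities
\begin{equation}\label{eq.moments}
2\int_0^{+\infty}ff'\dd t=-3C_1\,,\qquad \int_0^{+\infty}f'^2\dd t=M_2=\frac{\Theta_0}{2}\,,\qquad M_3=\frac{C_1}{2}\,.
\end{equation}
The first is the definition of $C_1$. The others are standard (see \cite{BS} and \cite[Lemma~3.2.7]{FH10}), and can be checked as follows. The function $W=f'^2-(z^2-\Theta_0)f^2$ vanishes at $t=0$, and the equation for $f$ gives
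\begin{align*}
(ff')'&=f'^2+(z^2-\Theta_0)f^2\,, & W'&=-2zf^2\,,\\
(zW-ff')'&=(2\Theta_0-4z^2)f^2\,, & (z^2W-2zff'+f^2)'&=(4\Theta_0z-6z^3)f^2\,.
\end{align*}
Integration over $\R_+$ yields, in this order, $\int f'^2+M_2=\Theta_0$, $M_1=0$, $2M_2=\Theta_0$ and $6M_3=f(0)^2$.

\section{Almost flat graphs}\label{sec.3}

\subsection{The test function and its energy}
Let $h$ be Lipschitz. The shear
\[
s=x_1\,,\qquad t=x_2-h(x_1)
\]
maps $\Omega_h$ onto $\R\times\R_+$ and preserves area. Given two bounded, real, Lipschitz functions $g$ and $m$ on $\R$, with $g\in H^1(\R)$, we define on $\Omega_h$
\begin{equation}\label{eq.trial}
\Psi=g(s)f(t)e^{i\varphi}\,,\qquad \varphi=\int_0^s\big(\xi_0+h(\sigma)\big)\dd\sigma-\frac12m(s)z^2\,.
\end{equation}

\begin{proposition}\label{prop.energy}
We have $\Psi\in H^1_\A(\Omega_h)$, $\|\Psi\|=\|g\|_{L^2(\R)}$ and
\begin{equation}\label{eq.energy}
Q_{\Omega_h}(\Psi)-\Theta_0\|\Psi\|^2=\int_\R\Big(g'^2+3C_1h'gg'+\frac{C_1}{2}m'g^2+Vg^2\Big)\dd s\,,
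\end{equation}
where
\[
V=\frac{\Theta_0}{2}\big((h'-m)^2+m^2h'^2\big)-\frac{C_1}{2}mm'h'+\frac{M_4}{4}m'^2\,.
\]
\end{proposition}

\begin{proof}
Let $\rho=g(s)f(t)$, so that $\|\Psi\|=\|\rho\|=\|g\|_{L^2(\R)}$. The functions $\rho$ and $\varphi$ are real and locally Lipschitz. Hence, almost everywhere,
\[
|(-i\nabla+\A)\Psi|^2=|\nabla\rho|^2+|\nabla\varphi+\A|^2\rho^2\,.
\]
Since $\nabla t=(-h',1)$ and $\A=(-t-h,0)$,
\[
\nabla\rho=\big(g'f-h'gf',\ gf'\big)\,,\qquad
\nabla\varphi+\A=-\Big((1-mh')z+\frac12m'z^2,\ mz\Big)\,.
\]
We square and integrate in $t$, using \eqref{eq.moments}:
\begin{align*}
\int_0^{+\infty}|\nabla\rho|^2\dd t&=g'^2+3C_1h'gg'+\frac{\Theta_0}{2}(1+h'^2)g^2\,,\\
\int_0^{+\infty}|\nabla\varphi+\A|^2\rho^2\dd t&=\Big(\frac{\Theta_0}{2}\big((1-mh')^2+m^2\big)+\frac{C_1}{2}(1-mh')m'+\frac{M_4}{4}m'^2\Big)g^2\,.
\end{align*}
Both right-hand sides are integrable in $s$, so $\Psi\in H^1_\A(\Omega_h)$. Adding them gives \eqref{eq.energy}, because
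\[
1+h'^2+(1-mh')^2+m^2=2+(h'-m)^2+m^2h'^2\,.\qedhere
\]
\end{proof}

\begin{remark}
The square $(h'-m)^2$ explains the role of $m$. It must follow the slope of the boundary, but it need not do so exactly on a bounded interval. This is why a jump of $h'$ causes no difficulty.
\end{remark}

\subsection{Proof of Theorem~\ref{thm.graph}}
Let $m$ be equal to $p_\pm$ for $\pm s\geq R$ and affine on $[-R,R]$. Let
\begin{equation}\label{eq.g}
g(s)=\min\big(1,e^{-\varepsilon(|s|-R)}\big)\,,\qquad \varepsilon=\frac{C_1\beta}{2}\,.
\end{equation}
Since $g=1$ on $[-R,R]$, while $h'=m=p_\pm$ outside this interval,
\[
\int_\R g^2=2R+\frac1\varepsilon\,,\qquad \int_\R g'^2=\varepsilon\,,\qquad \int_\R h'gg'=-\frac\beta2\,,\qquad \int_\R m'g^2=\beta\,.
\]
Below, the constants in $\mathcal{O}(\cdot)$ depend only on $R$. We have $|m|\leq a$ and $|m'|\leq a/R$, so $V=\mathcal{O}(a^2)$ on $[-R,R]$. Outside this interval, $V=\frac{\Theta_0}{2}p_\pm^4\leq a^4$. Thus \eqref{eq.energy} gives
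\begin{align*}
Q_{\Omega_h}(\Psi)-\Theta_0\|\Psi\|^2&\leq\varepsilon-\frac32C_1\beta+\frac12C_1\beta+\mathcal{O}(a^2)+a^4\|\Psi\|^2\\
&=-\varepsilon+\mathcal{O}(a^2)+a^4\|\Psi\|^2\,.
\end{align*}
Finally, $0<\varepsilon\leq C_1a$ and $\|\Psi\|^{-2}=\varepsilon/(1+2R\varepsilon)=\varepsilon+\mathcal{O}(a^2)$. Dividing by $\|\Psi\|^2$, we obtain
\[
\lambda(\Omega_h)-\Theta_0\leq-\varepsilon^2+\mathcal{O}(a^3)=-\frac{C_1^2}{4}\beta^2+\mathcal{O}(a^3)\,.
\]
This proves Theorem~\ref{thm.graph}.\qed

\section{Corners and regular perturbations}\label{sec.4}

We only have to write the two domains in the form $\Omega_h$. In each case Theorem~\ref{thm.graph} gives the stated bound, which is less than $\Theta_0$ for small $\delta$. The bottom of the spectrum is then a discrete eigenvalue by Lemma~\ref{lem.ess}.

\subsection{Proof of Theorem~\ref{thm.corner}}
We have $\mathcal{C}_\delta=\Omega_h$ with $h(s)=\max(0,-s\tan\delta)$. For small $\delta$, Theorem~\ref{thm.graph} applies with $R=1$ and $a=\beta=\tan\delta=\delta+\mathcal{O}(\delta^3)$.\qed

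\subsection{Proof of Theorem~\ref{thm.curved}}
Fix $R>0$ with $\operatorname{supp}\kappa\subset[-R,R]$. After a translation and a rotation, $\gamma_\delta(0)=(0,0)$ and
\[
\gamma_\delta'=(\cos\theta,\sin\theta)\,,\qquad \theta(\sigma)=\delta\int_0^\sigma\kappa\,.
\]
Since $|\theta|\leq\delta\|\kappa\|_{L^1}$, for small $\delta$ the curve is the graph of a function $h:\R\to\R$, whose slope at the point $\gamma_\delta(\sigma)$ is $\tan\theta(\sigma)$. The normal $\mathbf{n}_\delta=(-\sin\theta,\cos\theta)$ points upwards, so $\Gamma_\delta^+=\Omega_h$. The arc $\gamma_\delta([-R,R])$ lies in the strip $\{|x_1|\leq R\}$, so $h'(s)=\tan\theta(\pm R)$ for $\pm s>R$. Theorem~\ref{thm.graph} therefore applies with $a=\mathcal{O}(\delta)$ and
\[
\beta=\tan\theta(R)-\tan\theta(-R)=\delta\int_\R\kappa+\mathcal{O}(\delta^3)\,,
\]
which is positive for small $\delta$.\qed

\appendix
\section{The essential spectrum}\label{sec.app}

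For completeness, we include the usual localization argument of Persson type (see \cite{BN} for sectors).

\begin{lemma}\label{lem.ess}
For $h$ as in Theorem~\ref{thm.graph}, the essential spectrum of $\mathscr{L}_{\Omega_h}$ is contained in $[\Theta_0,+\infty)$.
\end{lemma}

\begin{proof}
Let $h_\pm$ be the affine function equal to $h$ on $\{\pm s>R\}$, and let
\[
\Sigma_\pm=\{\x\in\R^2:|\x|>r\,,\ \pm x_1>-|x_2|\}\,.
\]
Fix $r$ large. At a point of $\Sigma_\pm$, either $h(x_1)=h_\pm(x_1)$, or $|x_1|\leq|x_2|$. In the second case $|x_2|$ exceeds both $|h(x_1)|$ and $|h_\pm(x_1)|$, since the slopes are at most $\frac12$. Thus $\Omega_h$ coincides in $\Sigma_\pm$ with the half-plane $\Omega_{h_\pm}$.

Take smooth real functions with $\chi_0^2+\chi_+^2+\chi_-^2=1$, where $\chi_0$ has compact support and $\chi_\pm$ is supported in $\Sigma_\pm$ and homogeneous of degree $0$ outside a disc. For $\psi\in H^1_\A(\Omega_h)$, the half-plane bound applies to $\chi_\pm\psi$, so that
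\[
Q_{\Omega_h}(\psi)=\sum_j\Big(Q_{\Omega_h}(\chi_j\psi)-\|\psi\nabla\chi_j\|^2\Big)\geq\Theta_0\|\psi\|^2-\int_{\Omega_h}w|\psi|^2\dd\x\,.
\]
Here $w=\Theta_0\chi_0^2+\sum_j|\nabla\chi_j|^2$ is bounded and tends to $0$ at infinity.

If $\mu$ is in the essential spectrum, Weyl's criterion provides a normalized sequence $\psi_n\rightharpoonup0$ with $Q_{\Omega_h}(\psi_n)\to\mu$. By Rellich's theorem, $\psi_n\to0$ in $L^2$ on bounded subsets of $\Omega_h$. Hence $\int w|\psi_n|^2\to0$, and $\mu\geq\Theta_0$.
\end{proof}

\end{document}
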